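\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{introdefin}{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\opspan}{span}
\DeclareMathOperator{\simp}{\bigtriangleup}
\DeclareMathOperator{\graph}{Graph}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\HD}{d_{\mathcal{H}}}
\newcommand{\dgras}{d_{\mathrm{Gr}}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\CBall}{\overline{\mathbb{B}}}
\newcommand{\pperp}{\pi^{\perp}}
\newcommand{\fin}{\mathrm{g}}

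\title[A short proof of the geometric Morrey-Sobolev embedding]
{A short proof of the geometric Morrey-Sobolev embedding for Menger-like curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Kolasi\'nski proved that an $m$-fine set $\Sigma \subseteq \R^n$ whose
  Menger-like energy $\E_p^l$ is finite for some $p > ml$ is a closed manifold
  of class $C^{1,\alpha}$, where $\alpha = 1 - ml/p$, and that the energy alone
  controls the size and the bending of its graph patches. We give a short,
  elementary proof of the full theorem. The main observation is that an almost
  extremal simplex keeps half of its volume when its vertices slide along
  $\Sigma$ by a fixed fraction of its diameter. This gives the optimal exponent
  at once, and the uniform constants follow by absorption. No Reifenberg-type
  theorem, linking number or bootstrap of the exponent is needed.
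\end{abstract}

\maketitle

\section*{Introduction}

The Menger curvature of three points in $\R^n$ is the reciprocal of the radius of
the circle passing through them. Gonzalez and Maddocks~\cite{GM} proposed to
build knot energies from its integrals and suprema. Above the scale invariant
exponent such energies behave like Sobolev norms. For instance, Strzelecki,
Szuma\'nska and von der Mosel~\cite{SSvdM} derived $C^{1,1-3/p}$ regularity of
curves from finiteness of the triple integral of its $p$-th power, $p > 3$.
Strzelecki and von der Mosel obtained results of this kind for surfaces in
$\R^3$~\cite{SvdM} and, for the tangent-point energy, in all
dimensions~\cite{SvdM-tp}.

We are concerned with the energies which Kolasi\'nski~\cite{Kol} introduced by
modifying a curvature of Lerman and Whitehouse~\cite{LW}. Throughout the paper
we fix
\begin{displaymath}
  1 \le m \le n \,, \qquad l \in \{1,\ldots,m+2\} \,, \qquad p > ml
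  \qquad \text{and} \qquad \alpha = 1 - \frac{ml}{p} \in (0,1) \,.
\end{displaymath}
For a tuple $T = (x_0,\ldots,x_{m+1})$ of points of $\R^n$ with convex hull
$\simp T$, and for a compact set $\Sigma \subseteq \R^n$, put
\begin{displaymath}
  \K(T) = \frac{\HM^{m+1}(\simp T)}{(\diam T)^{m+2}} \,, \qquad
  \E_p^l(\Sigma) = \int_{\Sigma} \cdots \int_{\Sigma}\
  \sup_{x_l,\ldots,x_{m+1} \in \Sigma} \K(T)^p
  \ d\HM^m_{x_0} \cdots d\HM^m_{x_{l-1}} \,.
\end{displaymath}
Here $\HM^k$ is the Hausdorff measure, $\K(T) = 0$ if $\diam T = 0$, and the
supremum is absent when $l = m+2$.

Every subset of a set of finite energy has finite energy, so a regularity
theorem needs a hypothesis which limits holes. Let $\Ball(x,r)$ and
$\CBall(x,r)$ be the open and the closed ball in $\R^n$, and let $G(n,m)$ be the
set of $m$-dimensional linear subspaces of $\R^n$. For $x \in \Sigma$ and $r > 0$
the one-sided and the two-sided flatness of $\Sigma$ are measured by
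\begin{align*}
  \beta(x,r) &= \frac 1r \min_{H \in G(n,m)}\
  \max_{z \in \Sigma \cap \CBall(x,r)} \dist(z,x+H) \,, \\
  \theta(x,r) &= \frac 1r \min_{H \in G(n,m)}
  \HD\big(\Sigma \cap \CBall(x,r), (x+H) \cap \CBall(x,r)\big) \,,
\end{align*}
where $\HD(X,Y) = \sup_{z \in X} \dist(z,Y) + \sup_{z \in Y} \dist(z,X)$.

\begin{introdefin}[cf.~\cite{Kol}, Definition~1]
  A compact set $\Sigma \subseteq \R^n$ is \emph{$m$-fine} if there are
  $A, M, r_0 > 0$ such that for all $x \in \Sigma$ and $0 < r \le r_0$
  \begin{gather}
    \label{def:ahl} \tag{\texttt{Ahl}}
    \HM^m(\Sigma \cap \Ball(x,r)) \ge A r^m \,, \\
    \label{def:tb} \tag{$\theta \lesssim \beta$}
    \theta(x,r) \le M \beta(x,r) \,.
  \end{gather}
\end{introdefin}

In~\cite{Kol} the set is also required to be $m$-dimensional, which we shall not
need. Our goal is a new proof of the main result of that paper.

\begin{introthm}[cf.~\cite{Kol}, Theorems~1 and~3]
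  \label{thm:main}
  Suppose that $\Sigma \subseteq \R^n$ is $m$-fine and $\E_p^l(\Sigma) \le E$,
  where $0 < E < \infty$. Then $\Sigma$ is a closed, embedded, $m$-dimensional
  manifold of class $C^{1,\alpha}$. There are positive constants of the form
  \begin{displaymath}
    R_{\fin} = c(m,l,p)\, E^{-1/(p-ml)}
    \qquad \text{and} \qquad
    C_{\fin} = C(m,l,p)\, E^{1/p}
  \end{displaymath}
  such that for each $x \in \Sigma$ some $C^{1,\alpha}$ map
  $F_x : T_x\Sigma \to (T_x\Sigma)^{\perp}$ satisfies
  \begin{gather*}
    \Sigma \cap \Ball(x,R_{\fin}) = (x + \graph(F_x)) \cap \Ball(x,R_{\fin}) \\
    \text{and} \quad \forall a,b \in T_x\Sigma \quad
    \| DF_x(a) - DF_x(b) \| \le C_{\fin} |a-b|^{\alpha} \,.
  \end{gather*}
\end{introthm}

Here $\graph(F_x) = \{ a + F_x(a) : a \in T_x\Sigma \}$; the translation by $x$
may of course be built into~$F_x$. The constants do not depend on $A$, $M$,
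$r_0$ or $n$. For the optimality of $\alpha$ see~\cite{BK,KSvdM-w2p}. We also
recover the uniform Ahlfors regularity, with the same density bound as
in~\cite{Kol}.

\begin{introthm}[cf.~\cite{Kol}, Theorem~2]
  \label{thm:ahl}
  Let $\omega_m$ be the volume of the unit ball of $\R^m$. Under the hypotheses
  of Theorem~\ref{thm:main},
  \begin{displaymath}
    \forall x \in \Sigma \ \ \forall r \in (0,R_{\fin}] \quad
    \HM^m(\Sigma \cap \Ball(x,r)) \ge \big( \tfrac{\sqrt{15}}{4} \big)^m \omega_m r^m \,.
  \end{displaymath}
\end{introthm}

The proof in~\cite{Kol} has four stages. First, the $\beta$-numbers are shown to
decay with the smaller exponent $\frac{p-ml}{(p+ml)(m+1)}$, and a theorem of
David, Kenig and Toro~\cite[Proposition~9.1]{DKT} on Reifenberg flat sets makes
$\Sigma$ a manifold. Second, Theorem~\ref{thm:ahl} is proved by growing cones
and deforming linked spheres inside them, as in~\cite{SvdM,SvdM-tp}. Third, one
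obtains uniform graph patches with the smaller exponent. Fourth, the exponent is
raised to $\alpha$ by the slicing method of~\cite{SSvdM}. The case $l = 1$ is
treated along the same lines in~\cite{KSvdM-w2p}, and we know of no proof which
departs from this scheme. The theorem is the basis of the compactness and
isotopy finiteness results of~\cite{KSvdM-cpt}. Recently G.~C.~David and
Vellis~\cite{DV} carried the first stage over to linearly locally contractible
manifolds.

We aim instead at the following form of Morrey's inequality, which mentions
neither graphs nor tangent planes.

\begin{introprop}
  \label{prop:morrey}
  Under the hypotheses of Theorem~\ref{thm:main},
  \begin{displaymath}
    \forall T \in \Sigma^{m+2} \quad
    \HM^{m+1}(\simp T) \le C(m,l,p)\, E^{1/p} (\diam T)^{m+1+\alpha} \,.
  \end{displaymath}
\end{introprop}

As in~\cite{SvdM} and~\cite[Proposition~2.1]{Kol}, we bound the energy from
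below by integrating over small balls around the vertices of one simplex. If the
simplex has diameter $d$ and volume $v d^{m+1}$, then its volume withstands
arbitrary displacements of the vertices only up to the order $vd$. Such small
balls cause a loss in the exponent. Our first observation (Lemma~\ref{lem:slide})
is that for an \emph{almost extremal} simplex, whose vertices move
\emph{within}~$\Sigma$, the radius of the balls can be a fixed fraction of $d$,
however small $v$ is. Then nothing is lost.

This fraction depends on a non-degeneracy property of $\Sigma$, which we call
thickness. Our second observation is that thickness passes from one scale to any
fixed multiple of that scale, at the cost of a constant. Graph patches of any
size are thick with a universal constant. We may therefore reuse the estimate
well above the size of the patches and so enlarge them, until they reach the
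size dictated by the energy. This replaces all the topological arguments.

The other ingredients are known. Simplices of maximal volume are used in the
proof of \cite[Proposition~1]{Kol}, and our frames are a variant of the
separated simplices of~\cite{LW} and the voluminous simplices of~\cite{Kol}.
Proposition~\ref{prop:planes} is the usual Campanato-type summation over dyadic
scales, as in~\cite{DKT} and~\cite[Section~4]{Kol}. Steps~1 and~3 in the proof
of Proposition~\ref{prop:graph} are also close to~\cite[Section~4]{Kol}.
Choosing an almost extremal configuration for a H\"older seminorm, and absorbing
a small multiple of that seminorm, are familiar devices from Schauder theory;
see e.g.~\cite{Sim}. None of the cited results is used in our proofs, except for
the linear algebra identity~\eqref{eq:angle}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} introduces thick sets. In Section~\ref{sec:simplices}
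we estimate volumes of simplices by the energy. In Section~\ref{sec:graphs} we
pass from simplices to tangent planes and graphs; the energy plays no role
there. Section~\ref{sec:uniform} combines these results to prove the three
statements above.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The letter $\Sigma$ always stands for a nonempty compact subset of $\R^n$, and
$\Ball_r = \Ball(0,r)$. A constant written $C(a,b,\ldots)$ depends only on the
listed quantities. The value of $C$ may change from line to line.

For a linear subspace $P$, the orthogonal projections onto $P$ and $P^{\perp}$
are $\pi_P$ and $\pperp_P$. The space $G(n,m)$ is compact in the metric
\begin{equation}
  \label{eq:angle}
  \dgras(P,Q) = \| \pi_P - \pi_Q \|
  = \max \{ |\pperp_P u| : u \in Q,\ |u| = 1 \} \le 1 \,.
\end{equation}
The second equality is standard (see~\cite[8.9(3)]{All}): both sides are the
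sine of the largest principal angle between $P$ and $Q$.

The norm $|v_1 \wedge \cdots \wedge v_k|$ of an exterior product is the volume
of the parallelotope with edges $v_1,\ldots,v_k$, so it is at most
$|v_1| \cdots |v_k|$. For $T = (x_0,\ldots,x_{m+1})$ we consider the
$(m+1)$-vector $V(T) = (x_1 - x_0) \wedge \cdots \wedge (x_{m+1} - x_0)$. Then
\begin{equation}
  \label{eq:trivial}
  |V(T)| = (m+1)!\, \HM^{m+1}(\simp T) \le (\diam T)^{m+1} \,.
\end{equation}
Permuting the vertices changes at most the sign of $V(T)$. Hence $V$ is an
\emph{affine} function of any single vertex, with Lipschitz constant at most
$D^m$ if the other vertices form a set of diameter at most $D$.

\subsection{Frames and thick sets}

\begin{defin}
  Let $c \in (0,1]$, $x \in \Sigma$ and $r > 0$. Vectors $v_1,\ldots,v_m$ form a
  \emph{$c$-frame at $(x,r)$} if
  \begin{displaymath}
    x + v_1, \ldots, x + v_m \in \Sigma \cap \CBall(x,r)
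    \quad \text{and} \quad
    |v_1 \wedge \cdots \wedge v_m| \ge c r^m \,.
  \end{displaymath}
  Given $\rho > 0$, we call $\Sigma$ \emph{$(c,\rho)$-thick} if for all
  $x \in \Sigma$ and $0 < r \le \rho$ there is a $c$-frame at $(x,r)$ and
  $\HM^m(\Sigma \cap \Ball(x,r)) \ge c r^m$.
\end{defin}

\begin{rem}
  \label{rem:scale}
  A $(c,\rho)$-thick set is $(cL^{-m},L\rho)$-thick for every $L \ge 1$. Indeed,
  for $r \le L\rho$ one uses the frame and the measure found at the radius
  $r/L$.
\end{rem}

\begin{lem}
  \label{lem:cramer}
  Let $v_1,\ldots,v_m$ be a $c$-frame at $(x,r)$ with span $P$, and let
  $z \in \R^n$. Write $z - x = \sum_{j=1}^m a_j v_j + e$, where $e \perp P$. Then
  \begin{displaymath}
    |a_j| \le \frac{|z-x|}{c r}
    \qquad \text{and} \qquad
    |e| \le \frac{|V(x,x+v_1,\ldots,x+v_m,z)|}{c r^m} \,.
  \end{displaymath}
\end{lem}

\begin{proof}
  Put $\xi = v_1 \wedge \cdots \wedge v_m$. Replacing the factor $v_j$ by
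  $\pi_P(z-x)$ turns $\xi$ into $a_j \xi$, so $|a_j| |\xi| \le r^{m-1} |z-x|$.
  Moreover $|\xi| |e| = |\xi \wedge (z-x)|$. It remains to use $|\xi| \ge c r^m$.
\end{proof}

\begin{lem}
  \label{lem:fine}
  An $m$-fine set is $(c,r_0)$-thick with $c = \min\{ A, (M+1)^{-m} \}$.
\end{lem}

\begin{proof}
  In view of~\eqref{def:ahl} we only have to find a frame at $(x,r)$ for
  $r \le r_0$. Assume $x = 0$. Let $W$ be a linear subspace with $\dim W < m$
  and put $h = \max\{ \dist(z,W) : z \in \Sigma \cap \CBall_r \}$. Then
  $\beta(0,r) \le h/r$, so~\eqref{def:tb} gives $H \in G(n,m)$ such that each
  point of $H \cap \CBall_r$ lies within distance $Mh$ of
  $\Sigma \cap \CBall_r$. Since $\dim H > \dim W$, there is $u \in H$ with
  $u \perp W$ and $|u| = r$. Thus
  \begin{displaymath}
    r = \dist(u,W) \le (M+1) h \,.
  \end{displaymath}
  We can therefore pick $v_1,\ldots,v_m \in \Sigma \cap \CBall_r$ one by one, so
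  that $v_j$ has distance at least $r/(M+1)$ from
  $\opspan\{v_1,\ldots,v_{j-1}\}$. Then
  $|v_1 \wedge \cdots \wedge v_m| \ge (M+1)^{-m} r^m$.
\end{proof}

\section{Geometric Morrey inequality for simplices}
\label{sec:simplices}

The role of the $C^{1,\alpha}$ seminorm of $\Sigma$ will be played by
\begin{displaymath}
  \Lambda = \sup \left\{ \frac{|V(T)|}{(\diam T)^{m+1+\alpha}} :
    T \in \Sigma^{m+2},\ \diam T > 0 \right\} \in [0,\infty] \,.
\end{displaymath}

\begin{prop}
  \label{prop:simplices}
  If $\Sigma$ is $(c,\rho)$-thick and $\E_p^l(\Sigma) \le E < \infty$, then
  \begin{displaymath}
    \Lambda \le \max\big\{ C(c,m,l,p)\, E^{1/p},\ \rho^{-\alpha} \big\} \,.
  \end{displaymath}
\end{prop}

It will matter that the coefficient of $\rho^{-\alpha}$ does not depend on $c$.
The proof rests on the next lemma, whose point is that the
error in~\eqref{eq:slide} is proportional to $b$.

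\begin{lem}
  \label{lem:slide}
  Let $\Sigma$ be $(c,\rho)$-thick, let $T = (x_0,\ldots,x_{m+1}) \in
  \Sigma^{m+2}$ have diameter $d \in (0,\rho]$, and let $b$ be a number such that
  \begin{equation}
    \label{eq:b}
    |V(S)| \le b\, (\diam S)^{m+1}
    \quad \text{for all $S \in \Sigma^{m+2}$ with $\diam S \le 2d$.}
  \end{equation}
  If $0 < \delta \le \frac 12$ and $T' = (y_0,\ldots,y_{m+1}) \in \Sigma^{m+2}$
  satisfies $|y_i - x_i| \le \delta^2 d$ for all $i$, then
  \begin{equation}
    \label{eq:slide}
    |V(T') - V(T)| \le C_s\, \delta\, b\, d^{m+1} \,,
    \quad \text{where} \quad C_s = (m+2) 4^{m+1} / c \,.
  \end{equation}
\end{lem}

\begin{proof}
  We move the vertices one at a time. Fix $i$ and put
  \begin{displaymath}
    f(z) = V(y_0,\ldots,y_{i-1},z,x_{i+1},\ldots,x_{m+1}) \,.
  \end{displaymath}
  For $|z - x_i| \le \delta d$ this tuple has diameter at most
  $d + 2\delta d \le 2d$. Hence $f$ is affine with Lipschitz constant at most
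  $(2d)^m$, and by~\eqref{eq:b}
  \begin{displaymath}
    |f| \le b (2d)^{m+1} \quad \text{on } \Sigma \cap \CBall(x_i,\delta d) \,.
  \end{displaymath}
  Take a $c$-frame $v_1,\ldots,v_m$ at $(x_i,\delta d)$ and write
  $y_i - x_i = \sum_j a_j v_j + e$ as in Lemma~\ref{lem:cramer}. The tuple
  $(x_i,x_i+v_1,\ldots,x_i+v_m,y_i) \in \Sigma^{m+2}$ has diameter at most
  $2\delta d$, so that lemma and~\eqref{eq:b} give
  \begin{displaymath}
    |a_j| \le \frac{\delta^2 d}{c\, \delta d} = \frac{\delta}{c}
    \qquad \text{and} \qquad
    |e| \le \frac{b (2\delta d)^{m+1}}{c (\delta d)^m} = \frac{2^{m+1} \delta b d}{c} \,.
  \end{displaymath}
  Since $f$ is affine, we obtain
  \begin{align*}
    |f(y_i) - f(x_i)|
    &\le \sum_{j=1}^m |a_j|\, |f(x_i + v_j) - f(x_i)| + (2d)^m |e| \\
    &\le \big( m 2^{m+2} + 2^{2m+1} \big) \frac{\delta b d^{m+1}}{c}
    \le 4^{m+1} \frac{\delta b d^{m+1}}{c} \,.
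  \end{align*}
  Summing over $i = 0,\ldots,m+1$ proves~\eqref{eq:slide}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simplices}]
  We do not know yet that $\Lambda$ is finite, so we fix $t > 0$ and set
  \begin{displaymath}
    q_t(T) = \frac{|V(T)|}{(\diam T)^{m+1} (\diam T + t)^{\alpha}} \,, \qquad
    \Lambda_t = \sup \{ q_t(T) : T \in \Sigma^{m+2},\ \diam T > 0 \} \,.
  \end{displaymath}
  By~\eqref{eq:trivial} we have $\Lambda_t \le t^{-\alpha} < \infty$. As
  $\Lambda = \sup_{t > 0} \Lambda_t$, it is enough to show that
  $\Lambda_t > \rho^{-\alpha}$ implies $\Lambda_t \le C(c,m,l,p) E^{1/p}$.

  Assume $\Lambda_t > \rho^{-\alpha}$ and choose $T = (x_0,\ldots,x_{m+1}) \in
  \Sigma^{m+2}$ with $q_t(T) > \max\{ \frac 12 \Lambda_t, \rho^{-\alpha} \}$. Let
  $d = \diam T$. By~\eqref{eq:trivial} we have $q_t(T) \le d^{-\alpha}$, so
  $d < \rho$. Put $b = 2 \Lambda_t (d+t)^{\alpha}$. Then~\eqref{eq:b} holds,
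  because $(2d+t)^{\alpha} \le 2 (d+t)^{\alpha}$, while the choice of $T$ gives
  $|V(T)| \ge \frac 14 b d^{m+1}$.

  Apply Lemma~\ref{lem:slide} with $\delta = 1/(8C_s)$, which depends only on $c$
  and $m$. Every tuple $T' = (y_0,\ldots,y_{m+1})$ with
  $y_i \in \Sigma \cap \Ball(x_i,\delta^2 d)$ has diameter at most $2d$ and
  satisfies
  \begin{displaymath}
    |V(T')| \ge \tfrac 18 b d^{m+1} \ge \tfrac 14 \Lambda_t d^{m+1+\alpha} \,,
    \quad \text{hence} \quad
    \K(T') \ge \frac{\Lambda_t\, d^{\alpha-1}}{2^{m+4} (m+1)!} \,.
  \end{displaymath}
  Each of the sets $\Sigma \cap \Ball(x_i,\delta^2 d)$ has measure at least
  $c (\delta^2 d)^m$. Integrating over the first $l$ of them, and taking
  $y_i = x_i$ for $i \ge l$ in the supremum, we get
  \begin{displaymath}
    E \ge \big( c\, \delta^{2m} d^m \big)^l
    \left( \frac{\Lambda_t\, d^{\alpha-1}}{2^{m+4} (m+1)!} \right)^p \,.
  \end{displaymath}
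  The powers of $d$ cancel, since $(\alpha - 1) p = -ml$. Thus
  $\Lambda_t \le C(c,m,l,p) E^{1/p}$.
\end{proof}

\section{Tangent planes and local graph representations}
\label{sec:graphs}

\begin{defin}
  Let $N > 0$. We call $\Sigma$ \emph{$N$-flat} if there are planes
  $H_x \in G(n,m)$, $x \in \Sigma$, whose projections $\pi_x = \pi_{H_x}$ satisfy
  \begin{equation}
    \label{eq:flat}
    \forall x,y \in \Sigma \qquad
    |\pperp_x(y-x)| \le N |y-x|^{1+\alpha}
    \quad \text{and} \quad
    \| \pi_x - \pi_y \| \le N |y-x|^{\alpha} \,.
  \end{equation}
\end{defin}

Clearly an $N$-flat set is $N'$-flat for all $N' \ge N$.

\subsection{The construction of tangent planes}

\begin{prop}
  \label{prop:planes}
  If $\Sigma$ is $(c,\rho)$-thick and $\Lambda < \infty$, then $\Sigma$ is
  $N$-flat with
  \begin{displaymath}
    N = \max\big\{ C(c,m,\alpha)\, \Lambda,\ \rho^{-\alpha} \big\} \,.
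  \end{displaymath}
\end{prop}

\begin{proof}
  In this proof $C = C(c,m,\alpha)$. For each $x \in \Sigma$ and
  $0 < r \le \rho$ fix a $c$-frame at $(x,r)$ and call its span $P(x,r)$.
  Lemma~\ref{lem:cramer} and the definition of $\Lambda$ give
  \begin{equation}
    \label{eq:height}
    \forall z \in \Sigma \cap \CBall(x,2r) \quad
    \dist(z-x,P(x,r)) \le \frac{\Lambda (3r)^{m+1+\alpha}}{c r^m} = C \Lambda r^{1+\alpha} \,.
  \end{equation}
  Let $y \in \Sigma \cap \CBall(x,r)$ and $\frac r2 \le s \le r$, and let
  $v_1,\ldots,v_m$ be the frame at $(y,s)$. Using~\eqref{eq:height} for $z = y$
  and $z = y + v_j$, we see that $\dist(v_j,P(x,r)) \le C \Lambda r^{1+\alpha}$.
  By Lemma~\ref{lem:cramer}, a unit vector of $P(y,s)$ is a combination of the
  $v_j$ with coefficients of modulus at most $2/(cr)$. So~\eqref{eq:angle} yields
  \begin{equation}
    \label{eq:tilt}
    \dgras(P(x,r),P(y,s)) \le C \Lambda r^{\alpha} \,.
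  \end{equation}
  Take $y = x$ and sum~\eqref{eq:tilt} over the radii $r, r/2, r/4, \ldots$\,.
  This gives $\dgras(P(x,r),P(x,s)) \le C \Lambda r^{\alpha}$ for all
  $0 < s \le r$. Hence $H_x = \lim_{s \to 0} P(x,s)$ exists and
  \begin{equation}
    \label{eq:limit}
    \dgras(P(x,r),H_x) \le C \Lambda r^{\alpha} \,.
  \end{equation}
  Now let $x,y \in \Sigma$ and $r = |y-x| > 0$. If $r \le \rho$, then both
  inequalities in~\eqref{eq:flat} hold with the constant $C\Lambda$. The first
  follows from~\eqref{eq:height} and~\eqref{eq:limit}, and the second
  from~\eqref{eq:tilt} with $s = r$ and~\eqref{eq:limit} at $x$ and at $y$. If
  $r > \rho$, then they hold with the constant $\rho^{-\alpha}$, because their
  left-hand sides are at most $r$ and $1$ respectively.
\end{proof}

\subsection{The size of graph patches}

Put $\gamma = \frac{\sqrt{15}}{4}$ and $c_0 = \gamma^m \min\{1,\omega_m\}$.

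\begin{prop}
  \label{prop:graph}
  Let $\Sigma$ be $m$-fine and $N$-flat, and put
  $R = \frac{1}{10} (8N)^{-1/\alpha}$.
  \begin{itemize}
  \item[(i)] For each $x \in \Sigma$ there is a $C^{1,\alpha}$ map
    $F : H_x \to H_x^{\perp}$ with $F(0) = 0$ and $DF(0) = 0$ such that
    \begin{gather*}
      \Sigma \cap \Ball(x,R) = (x + \graph(F)) \cap \Ball(x,R) \\
      \text{and} \quad \forall a,b \in H_x \quad
      \| DF(a) - DF(b) \| \le C(m) R^{-\alpha} |a-b|^{\alpha} \,.
    \end{gather*}
  \item[(ii)] $\Sigma$ is $(c_0,R)$-thick, and
    $\HM^m(\Sigma \cap \Ball(x,r)) \ge \gamma^m \omega_m r^m$ for all
    $x \in \Sigma$ and $0 < r \le R$.
  \end{itemize}
\end{prop}

\begin{proof}
  Fix $x \in \Sigma$. The set $(\Sigma - x)/R$ is $m$-fine and
  $NR^{\alpha}$-flat, so we may assume that $x = 0$ and $R = 1$, that is,
  $10^{\alpha} N = \frac 18$. Write $H = H_0$, $\pi = \pi_0$ and
  $\Gamma = \Sigma \cap \CBall_5$.

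  \emph{Step 1: $\Gamma$ is a graph.} For $y,z \in \Gamma$, condition
  \eqref{eq:flat} gives $\| \pi - \pi_y \| \le \frac 18$ and
  \begin{equation}
    \label{eq:cone}
    |\pperp(z-y)| \le |\pperp_y(z-y)| + \| \pi - \pi_y \|\, |z-y| \le \tfrac 14 |z-y| \,.
  \end{equation}
  Hence $|\pi(z-y)| \ge \gamma |z-y|$. So $\pi$ maps $\Gamma$ bijectively onto
  a compact set $D \subseteq H$. The inverse $\varphi : D \to \Gamma$ satisfies
  $\varphi(0) = 0$ and is Lipschitz with constant $1/\gamma < \frac 54$.

  \emph{Step 2: $D$ contains $H \cap \CBall_2$.} Suppose that
  $a \in H \cap \CBall_2$ does not belong to $D$. Let $b$ be a point of $D$
  nearest to $a$ and put $y = \varphi(b)$. Since $0 \in D$, we have
  $|b| \le 2|a| \le 4$, so $|y| < 5$. By~\eqref{def:tb} and~\eqref{eq:flat},
  $\theta(y,r) \le M \beta(y,r) \le M N r^{\alpha}$ for small $r$. We can thus
  fix $r \in (0,|a-b|)$ with $\CBall(y,r) \subseteq \CBall_5$ and
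  $\theta(y,r) \le \frac 14$. Then there is $Q \in G(n,m)$ such that for every
  unit vector $u \in Q$ some point $z_u \in \Gamma \cap \CBall(y,r)$ satisfies
  \begin{displaymath}
    |z_u - y - ru| \le \tfrac r4 \,.
  \end{displaymath}
  Together with~\eqref{eq:cone} this gives $|\pperp u| \le \frac 12$, so
  $|\pi u| \ge \frac 12$. In particular $\pi$ maps $Q$ onto $H$, and we may
  choose $u$ so that $\pi u$ is a positive multiple of $a - b$. For this $u$
  \begin{displaymath}
    |\pi z_u - a| \le |b + r \pi u - a| + \tfrac r4
    = |a-b| - r |\pi u| + \tfrac r4 < |a-b| \,.
  \end{displaymath}
  As $\pi z_u \in D$, this contradicts the choice of $b$.

  \emph{Step 3: proof of (i).} Let $a,b \in D$, $y = \varphi(a)$ and
  $z = \varphi(b)$, so that $|z-y| \le 2|b-a|$. Because
  $\| \pi - \pi_y \| \le \frac 18$, the map $\pi|_{H_y}$ has an inverse
  $L_a : H \to H_y$ with $\| L_a \| \le 2$, and
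  \begin{displaymath}
    \forall w \in H^{\perp} \quad |w| \le 2 |\pperp_y w| \,.
  \end{displaymath}
  Apply this to $w = z - y - L_a(b-a)$ and to $w = L_b h - L_a h$, where
  $h \in H$ is a unit vector. Since $\pperp_y L_a = 0$ and $8N \le 1$, condition
  \eqref{eq:flat} gives
  \begin{gather*}
    |\varphi(b) - \varphi(a) - L_a(b-a)| \le 2 |\pperp_y(z-y)| \le |b-a|^{1+\alpha} \,, \\
    |L_b h - L_a h| \le 2 |\pperp_y L_b h| \le 4 \| \pi_z - \pi_y \| \le |b-a|^{\alpha} \,.
  \end{gather*}
  So the map $f : H \cap \Ball_2 \to H^{\perp}$, $f(a) = \varphi(a) - a$, is
  differentiable with $Df(a) = L_a - L_0$. It satisfies $f(0) = 0$, $Df(0) = 0$
  and $\| Df(a) - Df(b) \| \le |a-b|^{\alpha}$, so its $C^{1,\alpha}$ norm is
  bounded by an absolute constant.

  Let $\chi$ be a fixed smooth radial function on $H$ which equals $1$ on
  $H \cap \Ball_1$ and vanishes outside $\Ball_{3/2}$. Then $F = \chi f$,
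  extended by zero, has $C^{1,\alpha}$ norm at most $C(m)$ on $H$. Every point of
  $\Ball_1$ projects into $H \cap \Ball_1$, where $a + F(a) = \varphi(a)$. Hence
  $\graph(F) \cap \Ball_1 = \Sigma \cap \Ball_1$.

  \emph{Step 4: proof of (ii).} Let $0 < r \le 1$. By Steps~1 and~2, the
  projection $\pi(\Sigma \cap \Ball_r)$ contains $H \cap \Ball_{\gamma r}$.
  Since $\pi$ does not increase $\HM^m$, we get
  $\HM^m(\Sigma \cap \Ball_r) \ge \gamma^m \omega_m r^m$. If $e_1,\ldots,e_m$ is
  an orthonormal basis of $H$, then the points $v_j = \varphi(\gamma r e_j)$ lie
  in $\Sigma \cap \CBall_r$ and
  \begin{displaymath}
    |v_1 \wedge \cdots \wedge v_m| \ge |\pi v_1 \wedge \cdots \wedge \pi v_m|
    = \gamma^m r^m \,. \qedhere
  \end{displaymath}
\end{proof}

\section{Uniform estimates - the proof of the main results}
\label{sec:uniform}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ahl} and of Proposition~\ref{prop:morrey}]
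  By Lemma~\ref{lem:fine} and Propositions~\ref{prop:simplices}
  and~\ref{prop:planes}, the number $\Lambda$ is finite and $\Sigma$ is
  $N_0$-flat for some $N_0$, which may depend on $A$, $M$ and $r_0$. We claim
  that there is $C_* = C_*(m,l,p) > 0$ such that for every $N > 0$
  \begin{equation}
    \label{eq:halving}
    \Sigma \text{ is $N$-flat}
    \quad \Longrightarrow \quad
    \Sigma \text{ is $\max\big\{ C_* E^{1/p}, \tfrac N2 \big\}$-flat.}
  \end{equation}

  Let $\Sigma$ be $N$-flat. Proposition~\ref{prop:graph}(ii) and
  Remark~\ref{rem:scale} show that, for each $k \ge 1$, the set $\Sigma$ is
  $(c_k,\rho_k)$-thick with
  \begin{displaymath}
    \rho_k = (k/N)^{1/\alpha}
    \qquad \text{and} \qquad
    c_k = c_0 \big( 10\, (8k)^{1/\alpha} \big)^{-m} \,.
  \end{displaymath}
  Note that $c_k$ depends neither on $N$ nor on $\Sigma$. Taking $k = 2$ in
  Proposition~\ref{prop:planes}, we find $C_1 = C_1(m,\alpha) \ge 1$ such that
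  $\Sigma$ is $\max\{ C_1 \Lambda, \frac N2 \}$-flat. Taking $k = 2C_1$ in
  Proposition~\ref{prop:simplices}, we find $C_2 = C_2(m,l,p) > 0$ such that
  \begin{equation}
    \label{eq:Lambda}
    \Lambda \le \max\Big\{ C_2 E^{1/p}, \frac{N}{2C_1} \Big\} \,.
  \end{equation}
  This proves~\eqref{eq:halving} with $C_* = C_1 C_2$.

  Starting from $N_0$ and applying~\eqref{eq:halving} finitely many times, we
  conclude that $\Sigma$ is $N$-flat with $N = C_* E^{1/p}$. For this $N$,
  estimate~\eqref{eq:Lambda} reads $\Lambda \le C_2 E^{1/p}$, which gives
  Proposition~\ref{prop:morrey}. Finally, apply Proposition~\ref{prop:graph}
  with this $N$ and put
  \begin{displaymath}
    R_{\fin} = \tfrac{1}{10} (8 C_*)^{-1/\alpha} E^{-1/(p-ml)}
    \qquad \text{and} \qquad
    C_{\fin} = C(m) R_{\fin}^{-\alpha} = C(m,l,p)\, E^{1/p} \,.
  \end{displaymath}
  By part~(i), the compact set $\Sigma$ is an embedded $C^{1,\alpha}$ manifold
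  without boundary, $T_x\Sigma = H_x$, and the graph representations of
  Theorem~\ref{thm:main} exist. Part~(ii) gives Theorem~\ref{thm:ahl}.
\end{proof}

\end{document}
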